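# A short proof of the automorphism theorem for the Wiener–Dirichlet algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayart, Finet, Li and Queffélec proved that a composition operator on the algebra of absolutely convergent Dirichlet series is an automorphism only if its symbol is a vertical translation. Their proof uses complex analysis in infinitely many variables. We give a one-page proof that looks only at the first two terms of a Dirichlet series. We also give short proofs of their theorems on isometries and compactness. Finally, we answer their question about the automorphisms of the Wiener algebra in infinitely many variables.

## 1. Results and previous work

Let $\mathbb C_0=\{s:\operatorname{Re}s>0\}$. The Wiener–Dirichlet algebra $\mathcal A^+$ consists of the functions
$$f(s)=\sum_{n\ge1}a_nn^{-s},\qquad \|f\|=\sum_{n\ge1}|a_n|<\infty .$$
A *symbol* is an analytic map $\phi:\mathbb C_0\to\mathbb C_0$ such that $C_\phi f=f\circ\phi$ belongs to $\mathcal A^+$ for every $f\in\mathcal A^+$. Point evaluations are continuous, so $C_\phi$ is then bounded by the closed graph theorem. We assume nothing about the form of $\phi$.

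Our main object is the following theorem of Bayart, Finet, Li and Queffélec [3, Theorem 15]. Statement numbers for [3] refer to arXiv:0904.2527.

**Theorem 1.** *Let $\phi$ be a symbol. Then $C_\phi$ is an automorphism of $\mathcal A^+$ if and only if $\phi(s)=s+i\tau$ for some $\tau\in\mathbb R$.*

The other two principal results of [3] on $\mathcal A^+$ are its Theorems 22 and 3.

**Theorem 2.** *Let $\phi$ be a symbol. Then $C_\phi$ is an isometry if and only if $\phi(s)=cs+i\tau$ for some integer $c\ge1$ and some $\tau\in\mathbb R$.*

**Theorem 3.** *Let $\phi:\mathbb C_0\to\mathbb C$ be analytic and nonconstant.*

*(a) $\phi$ is a symbol if and only if $(n^{-\phi})_{n\ge1}$ is a bounded sequence in $\mathcal A^+$.*

*(b) For a symbol $\phi$, the operator $C_\phi$ is compact if and only if $\|n^{-\phi}\|\to0$. In that case $\inf\operatorname{Re}\phi>0$.*

*(c) Suppose $\phi(s)=cs+\varphi(s)$ with $c\in\mathbb N_0$ and $\varphi\in\mathcal A^+$. If $\inf\operatorname{Re}\phi>0$, then $\phi$ is a symbol and $C_\phi$ is compact.*

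### Previous proofs

The subject was introduced in [6] and [3], and is surveyed in [13]. The proof of Theorem 1 in [3] uses:

- the Gordon–Hedenmalm structure theorem for symbols [8];
- the Bohr lift to infinitely many variables, with Kronecker's theorem;
- the non-injectivity of analytic almost periodic functions;
- an argument that the inverse of the lifted symbol preserves the unit ball of $c_0$;
- Harris's classification of the analytic automorphisms of that ball;
- the growth of the Wiener norms of powers of a Möbius map, which comes from van der Corput's estimates.

I know of no simpler proof in the literature. The later paper [11] settles a different question from [3].

The analogue of Theorem 1 for Hardy spaces of Dirichlet series is due to Bayart [2], and for Bergman spaces to Bailleul [1]. Their argument uses the mapping theorems of [8] and a function with a natural boundary inside $\mathbb C_0$. The authors of [3] remark that Bayart's proof does not seem to extend to $\mathcal A^+$.

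### What is new

**The proof of Theorem 1 (Sections 2 and 3) uses none of the six ingredients above.** It needs only the boundedness of $C_\phi$ and $C_\phi^{-1}$ and elementary facts about functions of one variable.

The idea is as follows. At $+\infty$ one has $\phi(\sigma)=c\sigma+b+o(1)$. If $\phi$ is not affine, the second coefficient of $n^{-\phi}$ is a fixed nonzero multiple of $n^{-b}\log n$, so boundedness of $C_\phi$ forces $\operatorname{Re}b>0$. The first coefficients of $C_\phi^{-1}(n^{-s})$ force $\operatorname{Re}b\le0$.

Sections 4–6 are not needed for Theorem 1. For Theorem 2 we keep the disjoint-support observation of [3], but replace its series expansion by a one-line argument and avoid the structure theorem. For Theorem 3(c), a counting argument replaces Gelfand theory, the Bohr lift and a mapping theorem from [8]. Parts (a) and (b) are routine and are proved as in [3].

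For $1\le d\le\infty$, let $W_d=A^+(\mathbb T^d)$ be the algebra of power series $\sum a_\alpha z^\alpha$ in $d$ variables with norm $\sum|a_\alpha|<\infty$. Each monomial involves finitely many variables.

**Theorem 4.** *(a) For $1\le d\le\infty$, the algebra automorphisms of $W_d$ are exactly the substitutions $z_j\mapsto\epsilon_jz_{\pi(j)}$, where $|\epsilon_j|=1$ and $\pi$ is a permutation.*

*(b) For $d<\infty$, the isometric unital endomorphisms of $W_d$ are exactly the maps $z^\alpha\mapsto\epsilon^\alpha z^{A\alpha}$, where $\epsilon\in\mathbb T^d$ and $A$ is a nonsingular matrix with entries in $\mathbb N_0$.*

For $d<\infty$ these are Theorems 11 and 17 of [3]. For $d=\infty$, part (a) is proved in [3, Theorems 14 and 21] only under extra hypotheses: either the automorphism is isometric, or the coordinates of its symbol factor in a special way. Theorem 4(a) removes these hypotheses and answers question (b) of [3, Section 5]. I know of no earlier answer.

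## 2. The first two terms

Throughout, $\sigma$ is real. Asymptotic relations refer to $\sigma\to+\infty$ with all other parameters fixed.

The *first term* of a nonzero $f\in\mathcal A^+$ is its nonzero term $am^{-s}$ with $m$ least. Clearly
$$|f(s)-am^{-s}|\le\|f\|\,(m+1)^{-\operatorname{Re}s}\qquad(s\in\mathbb C_0),\tag{1}$$
so $f(\sigma)\sim am^{-\sigma}$. This relation determines $a$ and $m$. Hence, for $f\in\mathcal A^+$, $a\ne0$ and $\lambda>0$,
$$f(\sigma)\sim a\lambda^{-\sigma}\quad\Longrightarrow\quad \lambda\in\mathbb N,\ \ a\lambda^{-s}\text{ is the first term of }f,\ \text{ and }|a|\le\|f\|.\tag{2}$$

**Lemma 5.** *Every symbol can be written as $\phi(s)=cs+b+\omega(s)$, with $c\ge0$ and $\omega(\sigma)\to0$. Moreover:*

*(i) $\operatorname{Re}b\ge0$. For every $n$, the number $n^c$ is an integer and $n^{-\phi}$ has first term $n^{-b}(n^c)^{-s}$.*

*(ii) If $\omega\not\equiv0$, then $\omega(\sigma)\sim\gamma r^{-\sigma}$ for some $\gamma\ne0$ and $r>1$, and $\operatorname{Re}b>0$.*

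*Proof.* Write the first term of $2^{-\phi}$ as $2^{-b}(2^c)^{-s}$ with $c\ge0$, and put $\omega(s)=\phi(s)-cs-b$. Then $2^{-\omega(\sigma)}\to1$. Since $\omega$ is continuous, $\omega(\sigma)$ tends to an integer multiple of $2\pi i/\log2$, which we absorb into $b$. Thus $\omega(\sigma)\to0$, and
$$n^{-\phi(\sigma)}\sim n^{-b}(n^c)^{-\sigma}.$$
By (2), this identifies the first term of $n^{-\phi}$, and gives $n^c\in\mathbb N$ and $n^{-\operatorname{Re}b}\le\|C_\phi\|$ for all $n$. This proves (i).

For $n\ge2$, let $g_n$ be $n^{-\phi}$ with its first term deleted. Then $\|g_n\|\le\|C_\phi\|$ and
$$g_n(\sigma)=n^{-b-c\sigma}\bigl(n^{-\omega(\sigma)}-1\bigr)=-(1+o(1))\,n^{-b-c\sigma}\,\omega(\sigma)\log n.\tag{3}$$
If $g_2=0$, then $\omega(\sigma)=0$ for large $\sigma$, so $\omega\equiv0$. Otherwise $g_2(\sigma)\sim am^{-\sigma}$ for some $a\neq 0$ and $m>2^c$. Then (3) with $n=2$ gives $\omega(\sigma)\sim\gamma r^{-\sigma}$, where $\gamma\ne0$ and $r=m/2^c>1$. Substituting this back into (3) gives
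$$g_n(\sigma)\sim-\gamma\,n^{-b}(\log n)\,(n^cr)^{-\sigma}.$$
By (2),
$$|\gamma|\,n^{-\operatorname{Re}b}\log n\le\|C_\phi\|\qquad\text{for all }n\ge2 .$$
Hence $\operatorname{Re}b>0$. ∎

The conclusions of this lemma are familiar from the theory of Gordon and Hedenmalm [8], who also begin by taking the logarithm of the first term. Here the factor $\log n$ replaces their study of the mapping properties of the symbol.

## 3. Proof of Theorem 1

A vertical translation clearly induces an automorphism. Conversely, suppose $C_\phi$ is bijective. Then $\phi$ is nonconstant, and $K=\|C_\phi^{-1}\|$ is finite by the open mapping theorem. For each $n\ge2$ there is a nonzero $f_n\in\mathcal A^+$ with
$$f_n(\phi(\sigma))=n^{-\sigma},\qquad\|f_n\|\le K .$$
Write $\phi(s)=cs+b+\omega(s)$ as in Lemma 5.

Suppose first that $c=0$. Then $\omega\not\equiv0$, so $b\in\mathbb C_0$ and $f_n$ is analytic at $b$. If $k_n$ is its order of vanishing there, then
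$$n^{-\sigma}=f_n(b+\omega(\sigma))\sim\text{const}\cdot r^{-k_n\sigma}.$$
So $n=r^{k_n}$, and in particular $k_n\ge1$. Taking $n=2$ and $n=3$ gives $2^{k_3}=3^{k_2}$, which is impossible.

Thus $c>0$, and $\operatorname{Re}\phi(\sigma)\to+\infty$. If $am^{-s}$ is the first term of $f_n$, then (1) gives
$$n^{-\sigma}=f_n(\phi(\sigma))\sim am^{-\phi(\sigma)}\sim am^{-b}(m^c)^{-\sigma}.$$
Hence $m=n^{1/c}$ and $a=m^b$. Therefore
$$n^{(\operatorname{Re}b)/c}=|a|\le K\qquad\text{for all }n\ge2,$$
so $\operatorname{Re}b\le0$. By Lemma 5, $\omega\equiv0$ and $b=i\tau$ with $\tau$ real. Finally, $2^c$ and $2^{1/c}$ are both integers greater than $1$. So $c\ge1$ and $1/c\ge1$, that is, $c=1$. ∎

## 4. Proof of Theorem 2

The *support* of a series is the set of indices of its nonzero coefficients. We use two equality cases of the triangle inequality.

**(D)** *If $\|f+g\|=\|f-g\|=\|f\|+\|g\|$, then $f$ and $g$ have disjoint supports.* Indeed, corresponding coefficients $x,y$ satisfy $|x+y|=|x-y|=|x|+|y|$, and the parallelogram law gives $xy=0$.

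**(P)** *If $\|fg\|=\|f\|\|g\|$, then $\operatorname{supp}f\cdot\operatorname{supp}g\subset\operatorname{supp}(fg)$.* Indeed, if $f$ and $g$ have coefficients $x_i$ and $y_j$, then $|\sum_{ij=k}x_iy_j|=\sum_{ij=k}|x_iy_j|$ for every $k$.

The use of (D) follows [3, Lemma 18], where the method is credited to Harzallah.

The maps $cs+i\tau$ with $c\in\mathbb N$ clearly induce isometries. Conversely, let $C_\phi$ be an isometry, and write $\phi$ as in Lemma 5.

First, $c$ is an integer, by a classical argument [5]. Otherwise put $k=\lceil c\rceil$. The $k$-th forward difference of $x^c$ at $n\in\mathbb N$ is an integer, by Lemma 5(i). By the mean value theorem it equals $c(c-1)\cdots(c-k+1)\,\xi^{c-k}$ for some $\xi>n$. This is nonzero and tends to $0$ as $n\to\infty$, a contradiction.

Let $S_n$ be the support of $n^{-\phi}$. These sets are pairwise disjoint by (D), they satisfy $S_mS_n\subset S_{mn}$ by (P), and $n^c\in S_n$ by Lemma 5. In particular $c\ne0$. Now
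$$m\in S_2\quad\Longrightarrow\quad m^c\in S_{2^c}\cap S_m\quad\Longrightarrow\quad m=2^c .$$
So $2^{-\phi(s)}=2^{-b-cs}$, whence $\omega\equiv0$. Finally, $\|2^{-\phi}\|=1$ gives $\operatorname{Re}b=0$. ∎

## 5. Proof of Theorem 3

Whenever $n^{-\phi}\in\mathcal A^+$, we have
$$n^{-\operatorname{Re}\phi(s)}\le\|n^{-\phi}\|\qquad(s\in\mathbb C_0).\tag{4}$$

(a) For a symbol, $\|n^{-\phi}\|\le\|C_\phi\|$. Conversely, suppose these norms are bounded. Then $\operatorname{Re}\phi\ge0$ by (4), and $\operatorname{Re}\phi>0$ because $\phi$ is an open map. For $f=\sum a_nn^{-s}\in\mathcal A^+$, the series $f\circ\phi=\sum a_nn^{-\phi}$ converges in $\mathcal A^+$.

(b) The sequence $n^{-\phi}$ tends to $0$ pointwise. If $C_\phi$ is compact, the sequence is relatively compact, so it tends to $0$ in norm. Then (4), for one large $n$, gives $\inf\operatorname{Re}\phi>0$. Conversely, $C_\phi$ is within $\sup_{n>N}\|n^{-\phi}\|$ of the finite-rank operator $f\mapsto\sum_{n\le N}a_nn^{-\phi}$.

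(c) We use the device behind the elementary proofs of Wiener's lemma in [12] and [7]. Let $\delta=\inf\operatorname{Re}\phi>0$. By continuity, $\operatorname{Re}\varphi\ge\delta$ on $i\mathbb R$. So $g=e^{-\varphi}\in\mathcal A^+$ satisfies $|g|\le e^{-\delta}$ there.

Choose $\varepsilon>0$ with $e^{-\delta}+2\varepsilon<1$. Write $g=P+R$, where $P$ is a Dirichlet polynomial with $N$ terms and $\|R\|\le\varepsilon$. The polynomial $P^j$ has at most $(j+1)^N$ terms. The sum of the squared moduli of its coefficients is the mean value of $|P(it)|^{2j}$ over $\mathbb R$. By Cauchy–Schwarz,
$$\|P^j\|\le(j+1)^{N/2}(e^{-\delta}+\varepsilon)^j .$$
The binomial theorem now gives
$$\|g^k\|\le(k+1)^{N/2}(e^{-\delta}+2\varepsilon)^k\longrightarrow0.$$
With $k=\lfloor\log n\rfloor$, we obtain $\|n^{-\phi}\|=\|n^{-\varphi}\|\le e^{\|\varphi\|}\|g^k\|\to0$. Now apply (a) and (b). ∎

## 6. Proof of Theorem 4

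We need the analytic case of the Beurling–Helson theorem [4], and include a proof. The fourth-moment idea comes from Kahane's proof of that theorem; see [9] and [10].

**Lemma 6.** *Let $u\in W_d$, where $1\le d\le\infty$. If $|u|=1$ on $\mathbb T^d$ and $\|u^n\|\le M$ for all $n\ge1$, then $u=\epsilon z^\alpha$ with $|\epsilon|=1$.*

*Proof.* Let $d=1$. By Schwarz reflection, $u$ is analytic across $\mathbb T$. Hence
$$F(x,y,z)=u(x)\,\overline{u(xy)}\;\overline{u(xz)}\,u(xyz)$$
is real analytic and unimodular on $\mathbb T^3$. Let $a_k$ be the coefficients of $u^n$. By Parseval, $1=\sum|a_k|^2\le M\max|a_k|$. Termwise integration against normalized Haar measure gives
$$\int_{\mathbb T^3}F^n=\sum_k|a_k|^4\ge M^{-4}.$$
The averages $\frac1N\sum_{n=1}^NF^n$ converge boundedly to the indicator function of $\{F=1\}$. So this set has positive measure, and $F\equiv1$ by real analyticity.

Setting $x=1$ gives $u(1)u(yz)=u(y)u(z)$. Comparing the coefficients of $y^jz^k$ for $j\ne k$ shows that $u$ has only one nonzero coefficient.

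For general $d$, fix $j$ and write $u=\sum_kv_kz_j^k$, where the $v_k$ are series in the other variables. Freezing those variables at unimodular values is a contractive homomorphism $W_d\to W_1$. So at each point of their torus, one $|v_k|$ equals $1$ and the rest vanish. That torus is connected, so each $|v_k|$ is constant on it. Hence $z_j$ has the same exponent in all terms of $u$. This holds for every $j$, so $u$ has a single term. ∎

The maps listed in Theorem 4 clearly have the stated properties. We prove that there are no others.

*Proof of (a).* A character of $W_d$ is contractive and is determined by its values on the $z_j$. So the characters are the evaluations at points of $\overline{\mathbb D}^{\,d}$. An automorphism $T$ permutes the characters, and therefore preserves
$$\|f\|_\infty=\sup_{\overline{\mathbb D}^{\,d}}|f|=\sup_{\mathbb T^d}|f|.$$
The last equality is the maximum principle for polynomials, extended by density. It follows that $T$ has closed graph, so it is bounded.

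Put $u=Tz_j$. Then $\|u^n\|\le\|T\|$ for all $n$, and
$$\|ug\|_\infty=\|z_jT^{-1}g\|_\infty=\|g\|_\infty\qquad(g\in W_d).$$
Every trigonometric polynomial has the form $\bar z^\alpha g$ with $g\in W_d$. By density, multiplication by $u$ is an isometry of $C(\mathbb T^d)$, which forces $|u|=1$ on $\mathbb T^d$.

By Lemma 6, each $Tz_j$ is a unimodular multiple of a monomial. The same holds for each $T^{-1}z_j$. Thus $T$ induces an automorphism of the additive monoid of exponents. This automorphism must permute the irreducible elements, which are the unit vectors $e_j$. Hence $Tz_j=\epsilon_jz_{\pi(j)}$, and these values determine $T$ by continuity. ∎

*Proof of (b).* Let $T$ be an isometric unital endomorphism, and let $S_\alpha\subset\mathbb N_0^d$ be the support of $Tz^\alpha$. The arguments for (D) and (P) show that these nonempty sets are pairwise disjoint and satisfy $S_\alpha+S_\beta\subset S_{\alpha+\beta}$.

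Choose a matrix $A$ with $Ae_j\in S_{e_j}$ for each $j$. Then $A\alpha\in S_\alpha$ for all $\alpha$. So $A$ is injective on $\mathbb N_0^d$, hence on $\mathbb Z^d$, and $k=|\det A|\ge1$.

Given $\beta\in S_{e_j}$, write the integer vector $kA^{-1}\beta$ as $\alpha-\alpha'$ with $\alpha,\alpha'\in\mathbb N_0^d$. Then
$$A\alpha=k\beta+A\alpha'\in S_\alpha\cap S_{ke_j+\alpha'}.$$
Therefore $\alpha-\alpha'=ke_j$, that is, $\beta=Ae_j$. So $Tz_j=\epsilon_jz^{Ae_j}$, and $|\epsilon_j|=\|Tz_j\|=1$. ∎

## References

1. M. Bailleul, *Isometric and invertible composition operators on weighted Bergman spaces of Dirichlet series*, arXiv:1404.3514.
2. F. Bayart, *Hardy spaces of Dirichlet series and their composition operators*, Monatsh. Math. 136 (2002), 203–236.
3. F. Bayart, C. Finet, D. Li and H. Queffélec, *Composition operators on the Wiener–Dirichlet algebra*, J. Operator Theory 60 (2008), 45–70; arXiv:0904.2527.
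4. A. Beurling and H. Helson, *Fourier–Stieltjes transforms with bounded powers*, Math. Scand. 1 (1953), 120–126.
5. K. Conrad, *The mean value theorem and integral powers*, expository note on Problem A6 of the 1971 Putnam competition.
6. C. Finet, D. Li and H. Queffélec, *Opérateurs de composition sur l'algèbre de Wiener–Dirichlet*, C. R. Math. Acad. Sci. Paris 339 (2004), 109–114.
7. A. Goodman and D. J. Newman, *A Wiener type theorem for Dirichlet series*, Proc. Amer. Math. Soc. 92 (1984), 521–527.
8. J. Gordon and H. Hedenmalm, *The composition operators on the space of Dirichlet series with square summable coefficients*, Michigan Math. J. 46 (1999), 313–329.
9. J.-P. Kahane, *Séries de Fourier absolument convergentes*, Springer, 1970.
10. V. Lebedev, *Absolutely convergent Fourier series. An improvement of the Beurling–Helson theorem*, arXiv:1112.4892.
11. D. Li, H. Queffélec and L. Rodríguez-Piazza, *On composition operators on the Wiener algebra of Dirichlet series*, arXiv:2212.06685.
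12. D. J. Newman, *A simple proof of Wiener's $1/f$ theorem*, Proc. Amer. Math. Soc. 48 (1975), 264–265.
13. H. Queffélec, *Composition operators in the Dirichlet series setting*, Banach Center Publ. 75 (2007), 261–287.
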